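\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}

\begin{document}
\title{Nonhomogeneous linear dark KdV systems: arbitrary sources, symmetries of arbitrary order and complete hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonhomogeneous linear dark KdV system couples the Korteweg--de Vries (KdV) equation to a field obeying $v_t=\alpha v_{xxx}+\beta uv_x+\gamma u_xv+F[u]$. The known classification treats a four-parameter family of sources $F$ and symmetries of fifth order. Here the systems are classified for an arbitrary differential polynomial $F$ and a higher symmetry of arbitrary order. One higher symmetry is proved to imply commuting flows of all odd orders. For each of the nine types that occur, a basis of the admissible sources is found modulo shifts of the dark field. Two types have only removable sources, and six have infinitely many independent ones. The first order type has nonremovable sources exactly when $\gamma=0,\pm2$.
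\end{abstract}

\section{Introduction}

Kupershmidt \cite{Kuper} took the name ``dark equations'' from cosmology. A dark field is driven by a solution of a given integrable equation and does not act back on it. For the KdV equation he determined the scalar, scaling invariant linear extensions of the third and fifth order flows that still commute. Lou \cite{Lou} added a source and considered
\begin{equation}\label{sys}
\left\{\begin{array}{l}
u_t=u_{xxx}+6uu_x,\\
v_t=Av+F[u],\qquad A=\alpha\pa^3+\beta u\pa+\gamma u_x,
\end{array}\right.
\end{equation}
with $F$ a linear combination of $u_{xxx}$, $u_{xx}$, $uu_x$ and $u^2$. He listed nine types, each with a fifth order symmetry. (The signs of \cite{Lou} are recovered by $u\to-u$, $t\to-t$.)

That list leaves three questions. Which other sources are admissible? Are there systems whose first higher symmetry has order greater than five? Does one symmetry guarantee a hierarchy? The last two are real issues for triangular systems, since Bakirov's system has exactly one higher symmetry \cite{BSW}. In this paper we answer all three for \eqref{sys}, with $F$ any differential polynomial.

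The closest general results concern two-component systems with a diagonal linear part. Van der Kamp \cite{vdK} classified their approximate symmetries. Mikhailov, Novikov and Wang \cite{MNW} proved that one symmetry implies infinitely many for $2$-approximately integrable homogeneous systems of odd order, whose nonlinear terms have lower order than the linear part. Triangular systems are discarded in their classification. Sergyeyev \cite{Ser} constructed formal symmetries of inhomogeneous extensions, but these do not imply local symmetries. In \eqref{sys} the order of $F$ is unrestricted, and we assume neither its homogeneity nor approximate integrability.

Our tools are the symbolic method \cite{GD,SW} and the principle of Zakharov and Schulman \cite{ZS} that amplitudes vanish on nondegenerate resonance surfaces. Expansion about a variable constant background is suggested by work on integrable deformations \cite{LZ,ALM}. The products of symmetries and potentials used below are familiar from Kodama's normal form \cite{KM,HK}.

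Section 2 contains the definitions and the theorem. Section 3 lists the nine types and constructs their hierarchies. Section 4 sets up the symbols. Sections 5 and 6 prove that the lists of operators and of sources are complete. The last section compares the result with earlier ones.

\section{Classification of nonhomogeneous linear dark KdV systems}

\subsection{The KdV hierarchy}

Let $\A=\C[u,u_x,u_{xx},\ldots]$, graded by giving $u$ weight $2$ and $\pa=\pa_x$ weight $1$. Let $D_Y$ be the derivation defined by $u_\tau=Y$. For odd $m\geq-1$ define $h_m\in\A$, of weight $m+1$, by
\[
h_{-1}=\tfrac12,\qquad \pa h_{m+2}=(\pa^3+4u\pa+2u_x)h_m .
\]
Put $K_m=\pa h_m$ and $D_m=D_{K_m}$. Thus $h_1=u$, and $u_t=K_3$ is the KdV equation. We use the following classical facts \cite{GD,Dickey,KMGZ,IS}.

(K1) The $D_n$ commute, and each $h_m$ is a conserved density of each of them. The symmetries of the KdV equation in $\A$ are spanned by the $K_m$. Its conserved densities are spanned by the $h_m$ modulo $\pa\A$.

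(K2) For $m\ge1$, $\pa h_m/\pa u=\delta h_m/\delta u=2mh_{m-2}$, and the linear part of $K_m$ is $\pa^mu$.

(K3) With $L=\pa^2+u$, the equations $L\psi=\lambda\psi$ and $D_n\psi=\Lambda_n\psi_x-\frac12\Lambda_{n,x}\psi$ are compatible, where $\Lambda_n=2\sum_{j=0}^{(n-1)/2}(4\lambda)^jh_{n-2-2j}$. In particular,
\begin{equation}\label{zc}
D_n\Lambda_m-D_m\Lambda_n=\Lambda_n\Lambda_{m,x}-\Lambda_m\Lambda_{n,x}.
\end{equation}

Adjoin potentials $w_m$ with $\pa w_m=h_m$, and let $D_nw_m\in\A$ be the corresponding homogeneous flux. The derivations still commute. Since $h_m$ solves $h_t=h_{xxx}+6uh_x$, we have
\[
D_3w_m=\sigma_m=3h_{m+2}-2h_{m,xx}-6uh_m .
\]

\subsection{Definitions and the theorem}

Throughout, $\alpha,\beta,\gamma\in\C$, $F\in\A$ and $T=D_3-A$.

\medskip
\noindent\textbf{Definition 1. Higher symmetries.} \emph{A higher symmetry of \eqref{sys} is a commuting flow $u_\tau=Y$, $v_\tau=Bv+G$, where $Y,G\in\A$, $B\in\A[\pa]$, and $Y$ has order greater than three.}

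\medskip
This is the form of symmetry in \cite[Definition 2]{Lou}. With $S=D_Y-B$, commutativity means that $Y$ is a symmetry of the KdV equation and
\begin{equation}\label{cond}
[T,S]=0,\qquad SF=TG .
\end{equation}

\noindent\textbf{Definition 2. Removable sources.} \emph{A source $F=TP$ with $P\in\A$ is removable: the shift $v\to v+P$ eliminates it.}

\begin{theorem}
The following are equivalent for the system \eqref{sys}.

{\rm(a)} It has a higher symmetry.

{\rm(b)} It is the member $n=3$ of a family of pairwise commuting flows $u_{t_n}=K_n$, $v_{t_n}=A_nv+R_n$, $n=3,5,7,\ldots$, with $A_n\in\A[\pa]$ and $R_n\in\A$.

{\rm(c)} The operator $A$ is of one of the Types 1--9 of Section 3, and $F$ is the sum of a removable source and a linear combination of the basic sources listed there.

The basic sources are linearly independent modulo removable ones.
\end{theorem}

Clearly (b) implies (a). The next section proves that (c) implies (b), and the independence.

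\section{The nine types and their hierarchies}

For each type we give operators $A_n$ of weight $n$, with $A_1=\pa$ and $A_3=A$, such that the $T_n=D_n-A_n$ commute. This property is preserved by Kupershmidt's duality $A_n\to-A_n^\dagger$, which replaces $\gamma$ by $\beta-\gamma$. The nine operators are those of \cite{Kuper}, numbered as in \cite{Lou}. We claim no novelty for the homogeneous hierarchies and include them because the proofs need them.

A source $F$ satisfies (b) if there are $R_n\in\A$ with $R_3=F$ and $T_nR_m=T_mR_n$. For $F=TP$ take $R_n=T_nP$. Suppose next that $\theta\in\A$ satisfies $T_n\theta=0$ for all $n$. Then $F=\theta$ is admissible, with $R_n=0$ for $n>3$. So is
\begin{equation}\label{E}
E(\theta,m)=T(\theta w_m)=\theta(\sigma_m-\beta uh_m)-\alpha\big(3\theta_{xx}h_m+3\theta_xh_{m,x}+\theta h_{m,xx}\big),
\end{equation}
with $R_n=T_n(\theta w_m)$. This $R_n$ lies in $\A$, because the coefficient of the undifferentiated $w_m$ is $T_n\theta$. In the list, $l$ and $m$ are odd.

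\medskip
\noindent\textbf{Type 1. The Lax operator.} Here $A=4\pa^3+6u\pa+3u_x$ and $A_n=2^{n-1}(L^{n/2})_+$. \emph{There are no basic sources.}

\medskip
\noindent\textbf{Type 2. The linearized operator.} Here $A=\pa^3+6u\pa+6u_x$, and $A_n$ is the linearization of $K_n$. We have $T_nK_l=0$. \emph{The basic sources are $E(K_l,m)$, $l\geq1$, $m\geq-1$.}

\medskip
\noindent\textbf{Type 3. The dual of Type 2.} Here $A=\pa^3+6u\pa$. The linearization of the gradient $h_n$ is self-adjoint, so $\pa$ intertwines the $T_n$ of Type 3 with those of Type 2. Hence $T_nh_l=0$. \emph{The basic sources are $1$ and $E(h_l,m)$, $l,m\geq-1$.}

\medskip
\noindent\textbf{Types 4 and 5. The strange pair.} Here $A=\pa^3+3u\pa+3u_x$ and $A=\pa^3+3u\pa$, respectively.

Let $\mathcal L=\pa^{-1}L$. For odd $n$ the operator $\mathcal L^n\pa^{-1}$ is self-adjoint, so its residue vanishes and $(\mathcal L^n)_+=C_n\pa$ with $C_n=C_n^\dagger$. The differential operator
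\[
\pa[C_n\pa,\mathcal L]=\pa C_nL-LC_n\pa
\]
equals $-\pa[(\mathcal L^n)_-,\mathcal L]$, so it has order zero. Applying it to $1$ shows that it is the function $\pa C_nu$. The Lax flows of $\mathcal L$ are therefore $u_{t_n}=\pa C_nu$. They commute, and $C_3=\pa^2+3u$, so $\pa C_nu=K_n$ by (K1) and (K2). The Zakharov--Shabat equations now give Type 5 with $A_n=C_n\pa$, and duality gives Type 4 with $A_n=\pa C_n$. We have $T_nu=0$ for Type 4 and $T_n1=0$ for Type 5.

\emph{The basic sources of Type 4 are $u$ and $E(u,m)$. Those of Type 5 are $1$ and $E(1,m)$. In both cases $m\geq-1$ and $m\neq1$.}

\medskip
\noindent\textbf{Types 6 and 7. The mysterious pair.} Here $A=-2\pa^3-6u\pa-6u_x$ and $A=-2\pa^3-6u\pa$, respectively.

Let $\psi_\pm$ be formal solutions of (K3) with eigenvalues $\pm\lambda$. Put $\phi=\psi_+\psi_-$, $\chi=\psi_{+,x}\psi_{-,x}$ and $\varpi=\psi_{+,x}\psi_--\psi_+\psi_{-,x}$. Then
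\[
\phi_{xx}=2\chi-2u\phi,\qquad \chi_x=-\lambda\varpi-u\phi_x,\qquad \varpi_x=2\lambda\phi .
\]
Consider the bilinear expressions over $\A[\lambda]$ that are invariant under $\psi_+\leftrightarrow\psi_-$, $\lambda\to-\lambda$. They form a free $\A$-module with basis $\lambda^{2i}\phi$, $\lambda^{2i}\phi_x$, $\lambda^{2i}\chi$, $\lambda^{2i+1}\varpi$, and every $D_n$ preserves it. The displayed equations show that the $\pa^j\phi$ form another basis. Hence $D_n\phi=A_n\phi$ for unique operators $A_n$, and the $T_n$ commute. Since $D_3\phi=2u\phi_x-2u_x\phi+4\lambda\varpi$, this is Type 6.

Type 7 is its dual. There $T(T_n1)=T_n(T1)=0$, so $T_n1=0$: for $\alpha\ne1$, $T$ is injective on polynomials without constant term, by \eqref{T} below.

\emph{Type 6 has no basic sources. Those of Type 7 are $1$ and $E(1,m)$, $m\geq-1$.}

\medskip
\noindent\textbf{Type 8. The decoupled operator.} Here $A=\alpha\pa^3$ and $A_n=\alpha_n\pa^n$, with arbitrary constants $\alpha$ and $\alpha_n$, $n\geq5$. \emph{The basic sources are $1$ and $E(1,m)$, $m\geq1$.}

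\medskip
\noindent\textbf{Type 9. The first order operator.} Here $A=2u\pa+\gamma u_x$ and $A_n=2h_{n-2}\pa+\gamma h_{n-2,x}$. The $T_n$ commute by \eqref{zc} at $\lambda=0$. Applying $\pa$, $\pa^2$ or $\pa_\lambda$ to \eqref{zc} and setting $\lambda=0$ gives $T_nR_m=T_mR_n$ for
\[
R_n=h_{n-2,x}\ \ (\gamma=0),\qquad R_n=h_{n-2,xx}\ \ (\gamma=2),\qquad R_n=2h_{n-4}\ \ (\gamma=-2).
\]
The first two come from the standard cocycles of vector fields with values in densities \cite{Fuks}.

\emph{For $\gamma=0$ the basic sources are $u_x$, $1$ and $E(1,m)$, $m\geq-1$. For $\gamma=2$ the only one is $u_{xx}$, and for $\gamma=-2$ the only one is $1$. For other $\gamma$ there are none.}

\medskip
\noindent\textbf{Independence.} A removable source vanishes when $u$ is a constant $c$. By (K2), the value of \eqref{E} there is
\begin{equation}\label{E0}
\Big(\frac{6(m+1)}{m+3}-\beta\Big)\,c\,\theta(c)h_m(c),\qquad h_m(c)\neq0\ \text{ for }c\ne0 .
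\end{equation}
In Types 4--9 there is at most one basic source in each weight. All are nonzero at constant $u$, except for $u_x$ and $u_{xx}$ in Type 9. These two are not removable, because $T1=0$ for $\gamma=0$ and $\A$ has no element of weight one.

For Type 2, linearize at $u=c$. The linearization of $E(K_l,m)$ has order $l+2$, that of $TP$ has order at most one, and $l$ determines $m$ in a fixed weight. This gives independence. For Type 3, $\pa E(h_l,m)$ equals the Type 2 source $E(K_l,m)$ up to a removable one. A relation can therefore involve only $1$ and the $E(h_{-1},m)$, and \eqref{E0} excludes it.

\section{Symbols and resonances}

The $d$th symbol $P_d(\xi_1,\ldots,\xi_d)$ of $P\in\A$ is the coefficient of $z_1\cdots z_d$ in $P[c+\sum z_ie^{\xi_ix}]$ at $x=0$. It is a symmetric polynomial in the $\xi_i$, polynomial in the background $c$, and
\begin{equation}\label{dc}
P_{d+1}(\xi_1,\ldots,\xi_d,0)=\pa_cP_d .
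\end{equation}
We write $p_j$ and $e_j$ for the power sums and the elementary symmetric functions, and put $s_l=p_1-\xi_l$ and $\mu=6-\beta$. If $P_j=0$ for all $j<d$ and all $c$, then $e_d$ divides $P_d$. Every symmetric polynomial divisible by $e_d$ arises in this way. By (K2), the first symbol of $K_n$ is
\begin{equation}\label{om}
\omega_n(\xi)=\sum_{j=0}^{(n-1)/2}\binom{n/2}{j}(4c)^j\xi^{n-2j}.
\end{equation}

Let $S=aD_n-B$, $a\in\{0,1\}$, be homogeneous of weight $n$ and commute with $T$. Let $b(k)$ be the symbol of $B$ at $u=c$, and let $b_n$ be its coefficient of $k^n$. We allow a parameter $k$: in $T$ and $S$ replace $\pa$ by $\pa+k$, and add the constants $\alpha k^3+\beta ck$ and $b(k)$, respectively. Then
\begin{equation}\label{T}
(TW)_d=g_dW_d+\Delta W_{d-1},\qquad (SW)_d=\tilde g_dW_d+\cdots,
\end{equation}
where
\begin{gather*}
g_d=p_3+\mu cp_1-\alpha\big((k+p_1)^3-k^3\big),\qquad
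\tilde g_d=a\sum_i\omega_n(\xi_i)-b(k+p_1)+b(k),\\
\Delta W_{d-1}=6\sum_{i<j}(\xi_i+\xi_j)W_{d-1}(\xi_i+\xi_j,\ldots)-\sum_l\big(\beta(k+s_l)+\gamma\xi_l\big)W_{d-1}(\ldots,\widehat{\xi_l},\ldots).
\end{gather*}
The dots in \eqref{T} stand for polynomial multiples of the $W_j$, $j<d$, evaluated at sums of disjoint groups of the variables.

These formulas define $T$ and $S$ on sequences $W=(W_d)$ of symmetric rational functions. They still commute there. Indeed, at a generic point only finitely many values of the $W_j$ enter, and these values can be interpolated by symmetric polynomials.

If $g_d\neq0$ for $d\geq d_0$, the equation $TW=F$ determines $W$ recursively from its terms of degree less than $d_0$. If also $SF=TG$ and $SW=G$ holds in degrees less than $d_0$, then $SW=G$ in all degrees, because $T(SW-G)=0$.

\begin{lemma}\label{res}
Suppose that $(TW)_d$ and $(SW)_d$ are polynomial in the $\xi_i$. Let $Q$ be an irreducible factor of $g_d$. If $Q$ divides neither $\tilde g_d$ nor the denominators of the lower terms in \eqref{T}, then $(TW)_d=\Delta W_{d-1}$ on $Q=0$.
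\end{lemma}

\begin{proof}
The second equation in \eqref{T} shows that $W_d$ is regular at a generic point of $Q=0$. The first then gives the claim.
\end{proof}

In each application the condition on denominators is evident, and we verify only that $Q\nmid\tilde g_d$.

Two consequences for $k=0$ will be used repeatedly. First, in two variables,
\begin{equation}\label{Dxi}
\Delta\xi^j=6e_1^{j+1}-(\beta-\gamma)p_{j+1}-\gamma e_1p_j .
\end{equation}
Second, suppose that $W_d=F_d/g_d$ and that Lemma \ref{res} applies to $Q=g_{d+1}$. On $g_{d+1}=0$ we have $g_d(\xi_i+\xi_j,\ldots)=3\xi_i\xi_j(\xi_i+\xi_j)$, and $g_d(\ldots,\widehat{\xi_l},\ldots)$ is the last denominator below. Hence, on $g_{d+1}=0$,
\begin{equation}\label{soft}
F_{d+1}=2\sum_{i<j}\frac{F_d(\xi_i+\xi_j,\ldots)}{\xi_i\xi_j}
-\sum_l\frac{(\beta s_l+\gamma\xi_l)F_d(\ldots,\widehat{\xi_l},\ldots)}{\xi_l\,[3\alpha s_lp_1+(\alpha-1)\xi_l^2-\mu c]}.
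\end{equation}

\section{Classification of the operators}

\subsection{Completeness of the nine types}

\begin{proposition}\label{ops}
If \eqref{sys} has a higher symmetry, then $A$ is of one of the Types 1--9.
\end{proposition}

\begin{proof}
By (K1), a homogeneous component of $S$ gives an operator $S=D_n-B$ of odd weight $n\geq5$ that commutes with $T$. Keep $k$ variable, and let $\Psi$ solve $T\Psi=0$ with $\Psi_0=1$. Then $S\Psi=0$ and $\Psi_1=(\beta k+\gamma\xi)/g_1$. We may assume $(\beta,\gamma)\ne(0,0)$, since otherwise $A$ is of Type 8.

\medskip
\noindent\textbf{Case 1: $\alpha\neq0,1$.} Put $c=0$. Then $g_2=-e_1Q$, where
\[
Q=3\alpha k(k+e_1)+(\alpha-1)e_1^2+3e_2 .
\]
For $\xi_{1,2}=1\pm y$ and $k=z-1$, the equation $Q=0$ is the smooth conic $y^2+\frac13=\alpha(z^2+\frac13)$. In these variables $\tilde g_2=\Phi(y^2)-b_n\Phi(z^2)$, with $\Phi(y^2)=(1+y)^n+(1-y)^n$. If $Q$ divided $\tilde g_2$, the map $Z\mapsto\alpha(Z+\frac13)-\frac13$ would permute the roots of $\Phi$ and fix their mean $-(n-2)/3$. Its only fixed point is $-\frac13$, so this is impossible.

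By Lemma \ref{res}, $\Delta\Psi_1=0$ on the conic. Take $\xi_1=1$, $\xi_2\to0$ and $k\to r$, where $3\alpha r(r+1)=1-\alpha$. Along the conic $g_1(\xi_1)\sim3\alpha(r+1)^2\xi_2$, and
\[
\xi_2\Delta\Psi_1\to(\beta r+\gamma)\Big(2+\frac{\beta}{3\alpha r}-\frac{\beta}{3\alpha(r+1)}\Big)=(\beta r+\gamma)\Big(2+\frac{\beta}{1-\alpha}\Big).
\]
Next evaluate $\Delta\Psi_1$ at $k=0$, $e_1=1$, $e_2=(1-\alpha)/3$. This gives
\[
\gamma\in\{0,\gamma_*\},\qquad \gamma_*=\frac{(1-\alpha)(2-2\alpha-\beta)}{3\alpha}.
\]
By duality, $\beta-\gamma\in\{0,\gamma_*\}$ as well.

If $\beta=2(\alpha-1)$, then $\gamma_*=4(\alpha-1)^2/(3\alpha)$ and $\beta\in\{\gamma_*,2\gamma_*\}$. The first value gives $\alpha=-2$ and Types 6 and 7. The second gives $\alpha=4$ and Type 1. If $\beta\ne2(\alpha-1)$, then $\beta r+\gamma=0$ for both roots $r$, so they coincide. Then $\alpha=4$ and $\gamma=\beta/2=\gamma_*$, which forces $\beta=6=2(\alpha-1)$, a contradiction.

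\medskip
\noindent\textbf{Case 2: $\alpha=0$.} Keep $c$ variable, and let $\zeta^2-\zeta+1=0$. Let $Q$ be the irreducible factor of $\xi_1^2-\xi_1\xi_2+\xi_2^2+\mu c$ that vanishes at $(\xi_1,\xi_2,c)=(\zeta,1,0)$.

Suppose that $Q\mid\tilde g_2$. Then $b(k)$ is linear in $k$, and $\omega_n-b$ takes equal values at $\xi_1$ and $-\xi_2$ on $Q=0$. So does $\xi^3+\mu c\xi$. Setting $c=0$ gives $3\mid n$, so $n\geq9$. Hence
\[
\frac1n\log\frac{\omega_n(\xi)-b(\xi)}{(\xi^3+\mu c\xi)^{n/3}}=\Big(2-\frac\mu3\Big)\frac c{\xi^2}+\Big(\frac{\mu^2}6-4\Big)\frac{c^2}{\xi^4}+O(c^3)
\]
takes equal values at the two points. Since $\zeta^2\neq1$ and $\zeta^4\ne1$, both coefficients must vanish, which is impossible.

Lemma \ref{res} at the point $(\zeta,1,0)$ now gives $0=\Delta\Psi_1=(\beta k+\gamma e_1)(2-\beta)/\zeta$. Thus $\beta=2$, which is Type 9.

\medskip
\noindent\textbf{Case 3: $\alpha=1$.} Put $c=0$, $\gamma=3\rho$ and $\beta-\gamma=3\nu$. Write $k_i=k+\xi_i$ and $k_{ij}=k+\xi_i+\xi_j$. Then
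\[
\Psi_1=-\frac1{\xi_1}\Big(\frac\rho k+\frac\nu{k_1}\Big),\qquad
\Psi_2=\frac1{e_1k_1k_2}\Big[\sum_{i=1}^2\frac{\nu k_i+\rho k_{12}}{\xi_i}\Big(\frac\rho k+\frac\nu{k_i}\Big)-\frac{2\rho}k-\frac{2\nu}{k_{12}}\Big].
\]
The surface $g_3=0$ is Clebsch's smooth cubic, so $g_3$ is irreducible. It does not divide $\tilde g_3$. For $b_n\neq1$, evaluate both at $(k,\xi_1,\xi_2,\xi_3)=(0,1,0,0)$. For $b_n=1$, their gradients at $(1,-1,2,-2)$ are not proportional. Hence $\Delta\Psi_2=0$ on the surface.

Take $\xi_{1,2}=\epsilon/2\pm\xi$, and let $k,\epsilon\to0$ on the surface, so that $\epsilon\xi^2\sim k_{12}\xi_3^2$. Only the terms containing $\Psi_2(\epsilon,\xi_3)$ and $\Psi_2(\xi_1,\xi_2)$ have double poles. Their leading parts add up to
\[
\frac{6\rho}{\xi_3k_{12}}\Big(\frac\rho k+\frac\nu{k_{12}}\Big)-\frac{6\rho}{\xi_3k_{12}}\Big(\frac{\rho-\rho\nu}k+\frac\nu{k_{12}}\Big)=\frac{6\rho^2\nu}{\xi_3kk_{12}} .
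\]
So $\rho\nu=0$, and by duality we may take $\rho=0$.

Now $\Delta\Psi_2$ is a cubic polynomial in $\nu$. On the surface it vanishes for $\nu=0,1,2$, since these values give Types 8, 5 and 3. Its leading coefficient is
\[
-\frac{3\sum_l\xi_lk_l(k+s_l)}{e_3k_1k_2k_3}=\frac6{k_1k_2k_3},
\]
because the sum equals $-2e_3-g_3/3$. There are therefore no other values of $\nu$.
\end{proof}

\subsection{Reduction to a homogeneous problem}

\begin{lemma}\label{comm}
Let $A$ be of one of the Types 1--9.

{\rm(i)} A differential operator that commutes with $T$ and vanishes at $u=0$ is zero. Consequently, any two operators $D_Y-B$ that commute with $T$, with $Y$ a KdV symmetry, commute with each other.

{\rm(ii)} A nonzero homogeneous differential operator $C$ of weight $j\geq1$ can commute with $T$ only in Types 1, 6, 7 and 8. In Types 7 and 8, $C1=0$.
\end{lemma}

\begin{proof}
Put $c=0$, and let $C_0(k)$ be the symbol of $C$ at $u=0$. By the uniqueness of $\Psi$, we have $C\Psi=C_0(k)\Psi$. If $C_0=0$, the lowest symbol of $C$ must vanish, so $C=0$. The commutator of two operators $D_Y-B$ is a differential operator vanishing at $u=0$. This proves (i).

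In degree one, the same identity shows that $((k+\xi)^j-k^j)\Psi_1$ is a polynomial. This fails in Types 2--5 and 9. In Type 8, (i) shows that $C$ is a multiple of $\pa^j$. In Type 7, $T(C1)=0$ gives $C1=0$.
\end{proof}

Let $\N$ be the span of $T\A$ and the basic sources. Every homogeneous $S$ of positive weight that commutes with $T$ maps $\N$ into $T\A$. Indeed, $S$ is a multiple of some $T_n$ plus an operator $C$ as in Lemma \ref{comm}. The claim for $T_n$ was proved in Section 3. In Types 7 and 8 we have $C1=0$ and $CE(1,m)=T(Cw_m)$, with $Cw_m\in\A$.

\begin{proposition}\label{src}
Let $A$ be of one of the Types 1--9. Let $S=aD_n-B\neq0$ be homogeneous of weight $n\geq5$ and commute with $T$. If $F$ is homogeneous and $SF\in T\A$, then $F\in\N$.
\end{proposition}

This completes the theorem, as follows. Given \eqref{cond}, split $S$ into homogeneous components; each commutes with $T$. If the component of weight zero is a nonzero constant, the lowest component of $F$ is removable, and by induction so is $F$. Otherwise $S\N\subset T\A$. Proposition \ref{src}, applied to the highest components of $S$ and $F$, puts the highest component of $F$ in $\N$. Subtract it and repeat.

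\section{Classification of the sources}

We prove Proposition \ref{src}. From now on $k=0$, $F$ has weight $M$, and $SF=TG$ with $G$ homogeneous. We may subtract any element of $\N$ of weight $M$ from $F$, changing $G$ accordingly.

\subsection{The operators with $\alpha\neq1$}

Put $c=0$. For $M>0$ let $W$ solve $TW=F$ with $W_0=0$. Then $SW=G$.

The cubic $g_3=(1-\alpha)p_1^3-3s_1s_2s_3$ is irreducible. Indeed, a line contained in it would meet each line $s_l=0$ on $p_1=0$, so it would be the line $p_1=0$, which is not contained in it. Moreover $g_3\nmid\tilde g_3=ap_n-b_np_1^n$. This is clear for $a=0$. For $a=1$, take $p_1=1$, $\xi_{1,2}=\epsilon/2\pm y$ and $\epsilon\to0$ on the cubic. Then $3\epsilon y^2\to\alpha-1$, so $p_n\sim n\epsilon y^{n-1}$ is unbounded. Setting the extra variables to zero shows that $g_d$ and $\tilde g_d$ are coprime for all $d\geq3$.

Let $z=(z_1,z_2)$ be a point with $e_1=1$ and $e_2=1/s$, where $s=3/(1-\alpha)$. Note that $g_2=(1-\alpha)e_1(e_1^2-se_2)$.

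\medskip
\noindent\textbf{Weights $M\geq5$.} The function $W_1=F_1/((1-\alpha)\xi^3)$ is a polynomial, so we can remove it. Then \eqref{soft} holds with $d=2$. Let $(\xi_1,\xi_2,\xi_3)\to(z_1,z_2,0)$ along the cubic, and suppose that $F_2(z)\ne0$.

The first sum in \eqref{soft} behaves like $2sF_2(z)/\xi_3$. The second sum is zero in Type 8. It behaves like $-2F_2(z)/\xi_3^3$ in Type 9, and like $\beta F_2(z)/(3\alpha\xi_3)$ in Types 1, 6 and 7. Cancellation would require $\beta(1-\alpha)=18\alpha$, which fails for these three types. Since $F_3$ stays bounded, we conclude that $F_2(z)=0$. Hence $f=e_1W_2$ is a polynomial.

Next approach the point $(1,-1,0)$ along the cubic. There $s_3$ has the order of $p_1^3$, and $\xi_3\sim p_1$. In $F_3=\Delta W_2$ the term $-\gamma\xi_3f(\xi_1,\xi_2)/s_3$ has order $p_1^{-2}$, unless $\gamma f(1,-1)=0$. All the other terms are $O(p_1^{-1})$. So $W_2$ is a polynomial if $\gamma\ne0$.

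If $\gamma=0$ and $f(1,-1)\ne0$, then $M$ is even, because $f$ is symmetric of degree $M-6$. Put $m=M-3$. The sequence $W$ belonging to $E(1,m)$ is $(h_m)_d/p_1$. Its first term is a polynomial, and $(h_m)_2(1,-1)=2m\neq0$ by (K2). Subtracting a multiple of $E(1,m)$ therefore makes $W_2$ a polynomial.

We can now remove $W_1$ and $W_2$. If $W_d$, $d\ge3$, is the first nonzero term, then $W_d=F_d/g_d=G_d/\tilde g_d$ is a polynomial, and we remove it too. The process ends because the degree of $F$ is at most $M/2$. Thus $F\in\N$.

\medskip
\noindent\textbf{Weights $M=2,3,4$.} By Lemma \ref{comm}, the previous argument applies to $T_5F$. It shows that $(T_5W)_2$ is regular at $z$. The coefficient of $W_2$ in $(T_5W)_2$ has the value $1-5/s+5/s^2-\alpha_5$ at $z$, where $\alpha_5$ is the coefficient of $\pa^5$ in $A_5$. For Types 1, 6, 7, 9 we have $\alpha_5=16,-4,-4,0$ \cite{Kuper}, and the value is $-5,5,5,-\frac19$. In Type 8 we choose $\alpha_5$ to make it nonzero. So $W_2$ is regular at $z$, that is,
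\begin{equation}\label{low}
F_2(z)=\Delta W_1(z).
\end{equation}
At $z$ we have $p_{-1}=s$, $p_{-2}=s^2-2s$ and $p_{-3}=s^3-3s^2$.

For $F=u$, equations \eqref{Dxi} and \eqref{low} give
\[
6-(\beta-\gamma)(s^2-2s)-\gamma(s^3-3s^2)=0 .
\]
The left side equals $9,-6,0,6,3\gamma$ in Types 1, 6, 7, 8, 9. In the cases that survive, $u$ is a multiple of the basic source $E(1,-1)$.

The source $u_x$ is removable if $\gamma\ne0$, since $T1=-\gamma u_x$. If $\gamma=0$, then \eqref{low} gives $\beta s=6$, which selects Type 9.

For $M=4$, \eqref{low} excludes $F=u^2$, so there is at most one source up to a factor. If $\gamma=0$ it is $E(1,1)$. If $\gamma\ne0$, normalize $W_1=1/\xi$. Then \eqref{Dxi} and \eqref{low} give $W_2=\gamma/((1-\alpha)e_1e_2)$. Lemma \ref{res} requires $\Delta W_2=0$ on the cubic. With $p_1=1$, we have there
\[
e_3\,\Delta\frac1{e_1e_2}=6e_2-\beta-\gamma\sum_l\frac{\xi_l^2}{1-\xi_l}=6e_2-\beta+4\gamma-\gamma s(1+e_2).
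\]
Since $e_2$ is not constant on the cubic, $\gamma s=6$. This selects Type 9 with $\gamma=2$, where $u_{xx}$ is the basic source.

\medskip
\noindent\textbf{Weight $M=0$.} For $\gamma=0$ the source $1$ is basic. For $\gamma\neq0$, the result for weight five shows that $A_51$ is a multiple of
\[
Tu=(1-\alpha)u_{xxx}+(6-\beta-\gamma)uu_x .
\]
In Types 1, 6 and 9, $A_51$ equals $15(u_{xxx}+2uu_x)$, $-10(u_{xxx}+2uu_x)$ and $\gamma K_3$, respectively \cite{Kuper}. Only Type 9 with $\gamma=-2$ survives.

\subsection{Types 4 and 5, and Type 8 with $\alpha=1$}

Keep $c$ variable. Now $\mu\neq0$, $g_1=\mu c\xi$ and $g_2=e_1Q$, where $Q=\mu c-3e_2$. By Lemma \ref{comm}, $S=T_n$ in Types 4 and 5, and $S=aD_n-b_n\pa^n$ in Type 8.

We check that $Q\nmid\tilde g_2$. If $a\neq b_n$, set $\xi_2=c=0$. If $a=b_n=1$, then $b(k)$ is the polynomial part of $(k+\beta c/(3k))^n$. Substitute $c=re_2$ with $r=3/\mu$. By \eqref{om}, the coefficient of $e_1^{n-4}e_2^2$ in $\tilde g_2$ is
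\[
\frac{n(n-3)}2+2n(n-2)(r^2-r)-\binom n2\frac{\beta^2r^2}9 .
\]
It equals $-n$ for $\beta=3$ and $-n/2$ for $\beta=0$, so $Q\nmid\tilde g_2$. For $d\geq3$, $g_d$ is linear in $c$ with coprime coefficients, hence irreducible. It does not divide $\tilde g_d$, since $g_2\nmid\tilde g_2$.

Let $\theta=u$ in Type 4 and $\theta=1$ otherwise, so that $T\theta=S\theta=0$. The operators \eqref{T} are linear over $\C(c)$. We can therefore solve
\[
TW=F-F_0\theta/\theta_0,\qquad SW=G-G_0\theta/\theta_0,\qquad W_0=0 .
\]
Lemma \ref{res} gives
\begin{equation}\label{star}
F_2=\Delta W_1\ \text{ when }\mu c=3e_2,\qquad W_1=\frac{F_1-\gamma F_0/(\mu c)}{\mu c\xi}.
\end{equation}

\noindent\textbf{Step 1: $F_0$.} By \eqref{E0}, a basic source cancels $F_0$ except in four cases. In each of them, \eqref{star} and \eqref{Dxi} exclude $F_0\neq0$.
\begin{itemize}
\item Type 8, $F=u$. Here $\Delta W_1=1/c$, while $F_2=0$.
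\item Type 5, $F=u^2+\kappa u_{xx}$. Here $\Delta W_1=\kappa(e_1^2/e_2+2)$, while $F_2=2$.
\item Type 4, $F=1$. Here $\Delta W_1=(e_1^2/e_2-2)/c^2$, while $F_2=0$.
\item Type 4, $F=u^3+\kappa_1u_{xxxx}+\kappa_2uu_{xx}+\kappa_3u_x^2$. Here
\[
\Delta W_1=\kappa_1(e_1^4/e_2+3e_1^2)+(\kappa_2-2)e_1^2+4e_2,\qquad F_2=\kappa_2e_1^2+(6-2\kappa_2+2\kappa_3)e_2 .
\]
\end{itemize}
So we may assume that $F_0=0$.

\medskip
\noindent\textbf{Step 2: $F_1$.} Now $F_1=\xi f(\xi)$, and \eqref{star} reads $\Delta f=3e_2F_2$. Setting $\xi_2=c=0$ gives $\mu f(\xi)=\gamma f(0)$ at $c=0$. If $M=3$ and $F\ne0$, this selects Type 4, where $u_x=-\frac13T1$ is removable. If $M>3$, it shows that $c$ divides $f$.

For $j\geq1$, the first symbol of $T(u^i\pa^ju)$ is $\mu c^{i+1}\xi^{j+1}$. That of $Tu^i$ is $(i\mu-\gamma)c^i\xi$. So $F_1$ can be removed, unless $A$ is of Type 4 and $F$ is a multiple of $uu_x$. For $F=uu_x$ we have $\Delta W_1=0$ and $F_2=e_1$, which \eqref{star} excludes.

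\medskip
\noindent\textbf{Step 3: $F_2$.} Now $F_0=F_1=0$, so $F_2$ is divisible by $e_2$. By \eqref{star} it is also divisible by $Q$. Put $\varphi(\xi)=F_2(\xi,-\xi)$.

In \eqref{soft} with $d=2$, take $\xi_{1,2}=\epsilon/2\pm\xi$ and let $\epsilon,\xi_3\to0$ on $g_3=0$, with $c\ne0$. Then $\epsilon/\xi_3\to q=-\mu c/(\mu c+3\xi^2)$. The terms in which $\xi_3$ is an argument of $F_2$ tend to zero. Using \eqref{dc}, we obtain
\[
\pa_c\varphi=\frac2\xi\,\pa_\xi\varphi-\frac{2q}{\xi^2}\,\varphi+\frac{\beta q+\gamma}{\mu c}\,\varphi .
\]
If $\xi^j$ were the lowest power in $\varphi$, the right side would contain $\xi^{j-2}$ with the nonzero factor $2j+2$, and nothing could cancel it. Hence $\varphi=0$. So $W_2=F_2/g_2$ is a polynomial divisible by $e_2$, and we remove it.

Finally, let $F_d$, $d\geq3$, be the first nonzero symbol. Then $W_d=F_d/g_d=G_d/\tilde g_d$ is a polynomial divisible by $e_d$, and we remove it. Induction gives $F\in\N$.

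\subsection{Type 2}

Keep $c$ variable and write $\omega=\omega_n$. Here $S=T_n$ and
\[
g_d=p_3-p_1^3,\qquad \tilde g_d=\sum_i\omega(\xi_i)-\omega(p_1).
\]
In particular $g_1=\tilde g_1=0$. As in Case 3 of Proposition \ref{ops}, $g_d$ is irreducible and does not divide $\tilde g_d$ for $d\geq4$.

The first symbol of $SF=TG$ is $F_0\,\pa_c\omega=6\xi G_0$. Since $\pa_c\omega$ has degree $n-2\geq3$, we get $F_0=G_0=0$. By \eqref{dc}, $F_1$ and $G_1$ vanish at $\xi=0$.

For a polynomial $f(\xi)$ with $f(0)=0$, let $\Pi[f]$ solve $T\Pi=0$ with $\Pi_0=0$ and $\Pi_1=f$. Then $S\Pi[f]=0$, and
\[
\Pi_2[f]=\frac2{e_2}\big(f(e_1)-f(\xi_1)-f(\xi_2)\big)
\]
is a polynomial. An odd $f$ is a combination of the $\omega_m$ over $\C[c]$. In that case $\Pi[f]$ is the same combination of the $K_m$, so all its terms are polynomials. We solve
\begin{equation}\label{W2}
TW=F-\Pi[F_1],\qquad SW=G-\Pi[G_1],\qquad W_0=W_1=0 .
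\end{equation}

\noindent\textbf{Step 1: odd $M$.} The first symbol of $E(K_l,m)$ is
\[
\omega_l(\xi)\big(\sigma_m(c)-(3\xi^2+6c)h_m(c)\big),
\]
and that of $Tu^j$ is $-6c^j\xi$. In weight $M$ their degrees in $\xi$ are $1,3,\ldots,M-2$, so they span all possible $F_1$. We may thus assume $F_1=0$. By parity, $G_1$ is odd and $F_2(\xi,-\xi)=0$.

\medskip
\noindent\textbf{Step 2: even $M$.} We show that $F_1=G_1=0$ and $F_2(\xi,-\xi)=0$. Now $F_1$ and $G_1$ are polynomials in $y=\xi^2$. Put
\[
\Omega(y)=\omega'(\xi),\qquad \Theta=\frac{\Omega(y)-\Omega(0)}y,\qquad \mathcal D=\pa_c-4\pa_y .
\]
By \eqref{om}, $\pa_c\omega=2\xi\Theta$, and hence $\mathcal D\Omega=-2\Theta$. Eliminating $W_2$ from \eqref{W2} and letting $\xi_2\to0$ gives
\begin{equation}\label{r1}
3\mathcal DG_1=\Theta\,\mathcal DF_1 .
\end{equation}

In degree three, take $\xi_{1,2}=\epsilon/2\pm\xi$, $\xi_3=\eta$ and $\epsilon\to0$. Then
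\[
g_3\sim3\epsilon(\xi^2-\eta^2),\qquad \tilde g_3\sim\epsilon\big(\omega'(\xi)-\omega'(\eta)\big).
\]
For even $f$, direct substitution gives $\Delta\Pi_2[f](\xi,-\xi,\eta)=-24\eta f(\xi)/\xi^2$. So the residue of $\Pi_3[f]$ at $\epsilon=0$ is $8\eta f(\xi)/(\xi^2(\xi^2-\eta^2))$.

Let $r(\xi)$ be the residue of $W_2(\xi_1,\xi_2)$. The lower terms of $(TW)_3$ and $(SW)_3$ have residues $-6\eta r$ and $-r\,\pa_c\omega(\eta)$. The terms containing $W_2(\epsilon,\eta)$ do not contribute, because $K_3$ and $K_n$ are total derivatives. Eliminating $W_3$, we get
\begin{equation}\label{r2}
\big(\omega'(\xi)-\omega'(\eta)\big)\Big(6\eta r-\frac{8\eta F_1(\xi)}{\xi^2(\xi^2-\eta^2)}\Big)=3(\xi^2-\eta^2)\,r\,\pa_c\omega(\eta)-\frac{24\eta G_1(\xi)}{\xi^2}.
\end{equation}
Letting $\eta\to\xi$ gives $3G_1=\Omega_yF_1$. Insert this in \eqref{r1}, and use $\Omega_y-\Theta=y\Theta_y$ and $\mathcal D\Omega_y=-2\Theta_y$. Since $\Theta_y\neq0$ for $n\geq5$, we find
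\[
y(\pa_c-4\pa_y)F_1=2F_1 .
\]
A lowest power $y^j$ in $F_1$ would require $-4j=2$. So $F_1=G_1=0$. The highest power of $\xi$ multiplying $r$ in \eqref{r2} then gives $r=0$, that is, $F_2(\xi,-\xi)=0$.

\medskip
\noindent\textbf{Step 3: $F_2$.} For either parity, $F_2$ is now divisible by $g_2=-3e_1e_2$, so $W_2$ is a polynomial. Write $W_2(\xi,0)=\sum\kappa_i(c)\xi^i$. Define $f=\sum f_i(c)\xi^i$ by
\[
f_0=f_1=0,\qquad 2(i+2)f_{i+2}=\pa_cf_i-\kappa_i .
\]
This recursion terminates, and it says that $W_2+\Pi_2[f]$ equals $\pa_cf$ at $\xi_2=0$. By \eqref{dc} and the remark after it, there is $P\in\A$ with $P_0=0$, $P_1=f$ and $P_2=W_2+\Pi_2[f]$. Subtracting $TP$ gives $F_0=F_1=F_2=0$. By Steps 1 and 2, the new $G_1$ is odd or zero, so both right sides of \eqref{W2} are polynomial.

\medskip
\noindent\textbf{Step 4: $F_3$.} The symbol $F_3$ is divisible by $e_3$. Put $\varphi(\xi,\eta)=F_3(\xi,-\xi,\eta)$. In \eqref{soft} with $d=3$, take $\xi_{1,2}=\epsilon/2\pm\xi$ and $\xi_3=\eta$, and let $\epsilon,\xi_4\to0$ on $g_4=0$. Then $\epsilon/\xi_4\to\eta^2/(\xi^2-\eta^2)$.

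The pairs $(i,4)$ together with the term $l=4$ tend to
\[
\frac2{\xi^2}\varphi+\frac2\xi\pa_\xi\varphi+\frac2\eta\pa_\eta\varphi .
\]
The term $l=3$ is $-2F_3(\xi_1,\xi_2,\xi_4)/(\eta(\epsilon+\xi_4))$, and all other terms tend to zero. Therefore
\[
\pa_c\varphi=\frac2{\xi^2}\pa_\xi(\xi\varphi)+\frac2\eta\pa_\eta\varphi-\frac{2(\xi^2-\eta^2)}{\eta\xi^2}\,\pa_\eta\varphi(\xi,0).
\]
If $\xi^j\varphi_j(\eta)$ were the lowest term of $\varphi$, we would have $(j+1)\varphi_j(\eta)+\eta\varphi_j'(0)=0$, which forces $\varphi_j=0$. So $\varphi=0$. Hence $g_3=-3s_1s_2s_3$ divides $F_3$, the quotient is divisible by $e_3$, and we remove it. The symbols with $d\geq4$ are removed by coprimality, as before. Thus $F\in\N$.

\subsection{Type 3}

Here $S=T_n$. Let $\hat T$ be the operator $T$ of Type 2, so that $\pa T=\hat T\pa$. The previous subsection applies to $\pa F$. Since $K_lw_m=\pa(h_lw_m)-h_lh_m$, subtracting sources $E(h_l,m)$ leaves $\pa F=\hat TP$ with $P\in\A$.

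Modulo $\pa\A$ we have $\hat TP\equiv D_3P$, so $P$ is a conserved density. By (K1), $P=\pa(\tilde P+\sum\kappa_mw_m)$ with $\tilde P\in\A$ and $\kappa_m\in\C$. Hence $F-T\tilde P-\sum\kappa_mE(1,m)$ is a constant, and $F\in\N$. This proves Proposition \ref{src} and the theorem. \qed

\section{Concluding remarks}

For the system \eqref{sys}, one higher symmetry implies the whole hierarchy, whatever the source. In particular, no analogue of Bakirov's example exists in this class.

The sources studied in \cite{Lou} have weights four and five. In weight four the theorem gives two independent sources for Type 3, and one for each of Types 4, 7, 8 and for Type 9 with $\gamma=0$ or $2$. This agrees with that list. In weight five the theorem shows that every source is removed by $v\to v+\mathrm{const}\cdot u$, except for one class in Type 2. Some simple integrable couplings outside that list, with nonremovable sources, are
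\begin{gather*}
v_t=v_{xxx}+3uv_x+u^3-3u_x^2,\qquad v_t=2uv_x-2u_xv+1,\\
v_t=-2v_{xxx}-6uv_x+6uu_{xx}+3u_x^2+10u^3 .
\end{gather*}

Type 2 provides a further check. If $\epsilon$ is a dark parameter with $\epsilon^2=0$, then $U=u+\epsilon v$ solves the perturbed KdV equation $U_t=K_3[U]+\epsilon F[U]$. Let $\pi(M)$ be the number of partitions of $M$ into parts greater than one. By the theorem and (K1), a perturbation of odd weight $M\geq3$ preserves a higher symmetry exactly when it satisfies
\[
\pi(M)-\pi(M-3)-\frac{M-3}2
\]
independent linear conditions. For $M=7,9,11,13$ this gives $0,1,3,7$. These are the numbers of obstacles to asymptotic integrability found at the first four orders in \cite[Proposition 3.1]{HK}.

We have treated one dark field and symmetries of the form in Definition 1. Systems with several dark fields, and the supersymmetric lists of \cite{Lou}, are not covered by the theorem.

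\end{document}
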